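\documentclass[aps,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newenvironment{statement}{\begin{quote}\itshape}{\end{quote}}

\begin{document}

\title{Convergent quantum initial value representations from independent Bohmian trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Bohm initial value representation (IVR) gives a time-correlation function as a sum over
independent quantum trajectories, each carrying $N$ cumulants of the wave function. The cumulant
hierarchy is normally closed by discarding the higher terms, a step which is uncontrolled at fixed
$\hbar$. We keep the hierarchy and change its closure, requiring that a fixed polynomial in the
Hamiltonian annihilate the wave function at the trajectory. In one dimension we prove that the
trajectories and correlation functions then converge to the exact ones on every interval $[0,T]$,
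at fixed $\hbar$ and for any smooth potential bounded below. If the initial state has finite norm
$\|e^{a\sqrt{2H}}\psi_0\|$, errors $O(N^{-\kappa})$ are attained for every $\kappa<2a^2/\pi T$.
We also prove that no closure can exceed this exponent. For states with exponentially decaying
energy distribution the convergence is exponential, and for entire potentials a version of the
method converges in any dimension. The hypotheses are verified for gaussian wave packets in
harmonic, quartic and inverted gaussian wells.
\end{abstract}

\maketitle

\section{Introduction}

The hydrodynamic form of quantum mechanics~\cite{bohm} has served as a computational tool for more
than two decades. We use atomic units and unit mass, so that $H=-\frac12\nabla^2+V$. On writing
$\psi=e^{C+iS}$ and following a path with $\dot x=\nabla S$, the Schr\"odinger equation becomes
\begin{equation}
\frac{dC}{dt}=-\frac12\nabla^2S,\qquad
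\frac{dS}{dt}=\frac12(\nabla S)^2-V+\frac12\left[\nabla^2C+(\nabla C)^2\right].
\end{equation}
The obstacle to using these equations is that a single path does not supply the spatial derivatives
on the right. They can be fitted to an ensemble~\cite{lw,gr,wang}, at the price of coupling the
trajectories. Alternatively, as Trahan, Hughes and Wyatt proposed~\cite{thw}, the derivatives can be
propagated along each path. This keeps the trajectories independent but leads to an infinite
hierarchy.

Bittner~\cite{bittner} combined the truncated hierarchy with an exact Bohmian IVR and obtained
spectra for one-dimensional wells. He found that in anharmonic wells the computed trajectories
cross and the recurrences die out, and he attributed this loss of coherence to the truncation.
Later variants, based on stability matrices~\cite{lm} or complex trajectories~\cite{bomca,gst}, also
truncate. Schiff, Goldfarb and Tannor~\cite{sgt} analyzed the complex version order by order in
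$\hbar$ and asked whether its trajectories have a limit as the order grows. The rigorous error
bounds for the related wave packet and gaussian beam expansions~\cite{hj,lrt} concern the limit
$\hbar\to0$. To our knowledge, no closure of the hierarchy has been shown to converge at fixed
$\hbar$ in an anharmonic potential.

In this paper we construct such a closure and show that its rate is optimal. The equations for the
$N$ retained cumulants are left as they are. Only the two cumulants which these equations call for,
but do not propagate, are treated differently. They are determined from the conditions
$P(H)\psi=\partial_xP(H)\psi=0$ at the trajectory, where $P$ is an explicit polynomial. The closed
equations can be solved exactly, and this reduces their error to that of a scalar interpolation
problem. The main results are the error bound in Eq.~(\ref{central}) and the matching lower bound of
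Sec.~\ref{lower}. Section~\ref{multi} treats more than one dimension. All results are analytical.

Several ingredients are borrowed. Polynomial approximation of the propagator is
standard~\cite{tk}, and products of simple factors are familiar as absorbing boundary
conditions~\cite{higdon}. Our initial states are the Stieltjes vectors of operator
theory~\cite{nussbaum,mm}. The auxiliary wave equation is the transmutation device of
Sturm--Liouville theory~\cite{marchenko}, and our use of Gauss nodes follows Erd\H{o}s and
Tur\'an~\cite{et}. Meixner--Pollaczek polynomials and the conformal map of a strip were used for
approximation with an exponential weight by Bizeul and Klartag~\cite{bk}. What is new is the
closure, its exact solution, and its sharp convergence rate.

\section{The Bohm Initial Value Representation}

Let $V$ be smooth and bounded below, and add a constant so that $V\ge0$. Put $K=(2H)^{1/2}$. We
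take a normalized initial state such that
\begin{equation}
\|\psi_0\|_a\equiv\|e^{aK}\psi_0\|<\infty \label{class}
\end{equation}
for some $a>0$. Section~\ref{samples} verifies this in examples. The state $\psi_0$ then lies in the
domain of every power of $H$, and $\psi(x,t)=e^{-iHt}\psi_0$ is smooth.

Under these conditions, almost every starting point $x_0$ with respect to $|\psi_0|^2$ gives a Bohm
trajectory which exists for all time and never meets a node. Moreover, if $x_0$ has density
$|\psi_0|^2$, then $x(t)$ has density $|\psi(\cdot,t)|^2$~\cite{berndl,tt}. We call these
trajectories \emph{regular}. Denoting the average over $x_0$ by $\mathbb E$, we obtain
\begin{equation}
c(t)=\langle\psi_0|\psi(t)\rangle=\mathbb E\,W(t),\qquad
W(t)=\frac{\psi_0^*(x(t))}{\psi^*(x(t),t)} . \label{ivr}
\end{equation}
This is the IVR of Ref.~\cite{bittner} with the Jacobian
$J=|\psi_0(x_0)|^2/|\psi(x(t),t)|^2$ inserted. Similarly, if $A$ is a bounded Lipschitz function of
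position and $\chi=e^{-iHt}B\psi_0$, then
\begin{equation}
\langle A(t)B\rangle=\mathbb E\left[A(x(t))\,\frac{\chi(x(t),t)}{\psi(x(t),t)}\right]. \label{ab}
\end{equation}

In practice the average is replaced by a finite sum,
\begin{equation}
c_M(t)=\sum_{l=1}^Mw_lW_l(t). \label{quad}
\end{equation}
The starting points may be quadrature points or independent samples with $w_l=1/M$. In the second
case the root mean square error is at most $M^{-1/2}$ at every time, because
$\mathbb E|W|^2\le\|\psi_0\|^2=1$. The remaining task is to compute each $W_l$ from its own
trajectory.

\section{Derivative Propagation}

\subsection{A spectral closure and its exact solution}\label{closure}

We work in one dimension until Sec.~\ref{multi}. Let $\Phi=C+iS$, and let $\Phi^{(n)}$ be its $n$th
derivative at $x(t)$. The hierarchy of Refs.~\cite{thw,bittner} consists of
$\dot x=\im\Phi^{(1)}$ and
\begin{equation}
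\frac{d\Phi^{(n)}}{dt}=\frac i2\left[\Phi^{(n+2)}+\sum_{j=0}^n\binom nj
\Phi^{(j+1)}\Phi^{(n+1-j)}\right]-iV^{(n)}+\dot x\,\Phi^{(n+1)} . \label{hier}
\end{equation}
We retain the equations with $0\le n<N$, where $N$ is even. They require values for $\Phi^{(N)}$ and
$\Phi^{(N+1)}$.

To supply these, define the Meixner--Pollaczek polynomials by $p_{-1}=0$, $p_0=1$ and
$(n+1)p_{n+1}=2\xi p_n-np_{n-1}$. They are orthonormal for the measure $d\xi/\cosh\pi\xi$, and their
generating function is~\cite{szego,bk}
\begin{equation}
\sum_{n\ge0}p_n(\xi)z^n=(1+z^2)^{-1/2}e^{2\xi\arctan z},\qquad|z|<1 . \label{gen}
\end{equation}
Choose a length $b>0$. If $\xi_1,\dots,\xi_{N/2}$ are the positive zeros of $p_N$, set
\begin{equation}
k_j=\frac{\pi\xi_j}{2b},\qquad E_j=\frac{k_j^2}{2},\qquad P(E)=\prod_{j=1}^{N/2}(E-E_j).
\end{equation}
Our closure is
\begin{equation}
P(H)e^\Phi=0,\qquad\partial_xP(H)e^\Phi=0\qquad\text{at }x=x(t). \label{close}
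\end{equation}

These conditions are explicit. The quantities $h_l=e^{-\Phi}H^le^\Phi$ obey $h_0=1$ and
\[
h_{l+1}=-\tfrac12(\partial_x+\Phi')^2h_l+Vh_l ,
\]
so $h_l$ is $(-\frac12)^l\Phi^{(2l)}$ plus a polynomial in lower derivatives of $\Phi$ and $V$.
Equation~(\ref{close}) therefore gives $\Phi^{(N)}$, and then $\Phi^{(N+1)}$, as polynomials in the
retained cumulants and in $V^{(0)},\dots,V^{(N-1)}$ at $x(t)$. The closed system has the same
variables as the truncated one and needs the same information about the potential. No eigenvalues
or eigenfunctions of $H$ enter, and the trajectories remain independent.

To solve it, let $\ell_j(E)$ be the Lagrange polynomials of degree $N/2-1$ for the nodes $E_j$. Let
$u_j$ solve the ordinary differential equation $(H-E_j)u_j=0$, with the same value and slope at
$x_0$ as $\ell_j(H)\psi_0$. These functions need not be normalizable. Define
\begin{equation}
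u(x,t)=\sum_{j=1}^{N/2}e^{-iE_jt}u_j(x). \label{u}
\end{equation}
Then $u$ solves the Schr\"odinger equation, and $P(H)u=0$ at all $x$ and $t$.

For $l<N/2$ we have $\sum_jE_j^l\ell_j(E)=E^l$. Hence $H^lu(\cdot,0)$ and $H^l\psi_0$ have the same
value and slope at $x_0$. These $N$ numbers determine the derivatives of order less than $N$ by a
triangular system, so $u(\cdot,0)$ and $\psi_0$ share those derivatives at $x_0$. It follows that the
cumulants of $u$, taken along the Bohm trajectory of $u$, satisfy Eqs.~(\ref{hier}) and
(\ref{close}) with the correct initial values. Uniqueness for ordinary differential equations now
gives the following.

\begin{statement}
The closed hierarchy started at $x_0$ generates the exact Bohm trajectory and the exact cumulants of
the solution $u$, for as long as that trajectory exists and avoids the nodes of $u$.
\end{statement}

\subsection{Reduction to an interpolation problem}\label{interp}

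We next compare $u$ with $\psi$ for $|x-x_0|\le R$ and $0\le t\le T$. The sign $\lesssim$ will mean
inequality up to a factor independent of $N$. Fix $t$ and introduce an auxiliary variable $r$
through
\begin{equation}
Z(x,r)=\sum_j\cos(k_jr)e^{-iE_jt}u_j(x)-\left[\cos(rK)e^{-iHt}\psi_0\right](x). \label{Z}
\end{equation}
Then $Z(x,0)=u-\psi$, and each term satisfies the wave equation
\begin{equation}
Z_{xx}-Z_{rr}=2VZ . \label{wave}
\end{equation}
This equation can be integrated in the $x$ direction. Along its characteristics, $Z$ and
$Z_x\pm Z_r$ satisfy linear first order equations with bounded coefficients. Gronwall's inequality
on the region $|r|+|x-x_0|\le R$ gives
\begin{equation}
|u-\psi|+|u_x-\psi_x|\lesssim\max_{|r|\le R}\left(|Z|+|Z_x|+|Z_r|\right)(x_0,r). \label{side}
\end{equation}

Let $I$ denote interpolation at the $N$ points $\pm k_j$ by a polynomial of degree less than $N$,
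and put
\[
F(k)=\cos(kr)\,e^{-ik^2t/2}.
\]
Since $F$ is even, $IF(k)=\sum_jF(k_j)\ell_j(k^2/2)$. By the definition of the $u_j$, the functions
$Z(\cdot,r)$ and $(IF-F)(K)\psi_0$ have the same value and slope at $x_0$. Also
$|f(x_0)|+|f'(x_0)|\lesssim\|(1+K^2)f\|$, by the Sobolev inequality and the identity
$f''=2Vf-K^2f$ near $x_0$. We conclude that
\begin{equation}
|u-\psi|+|u_x-\psi_x|\lesssim\max_{|r|\le R}\ \sum_{q=0,1}
\left\|(1+K^2)\,\partial_r^q(IF-F)(K)\psi_0\right\| . \label{reduce}
\end{equation}
The implied factor depends only on $R$ and on the maximum of $V$ over $|x-x_0|\le R$.

It remains to estimate $IF-F$. We allow complex $r$, so that Cauchy's inequality will control
$\partial_r$. Fix $0<\epsilon\le\frac14$ and set
\[
b_1=(1-\epsilon)b,\qquad\sigma=(1-3\epsilon)b .
\]
We shall show that, for real $k$, $|\re r|\le\rho$, $|\im r|\le\epsilon b$, $0\le t\le T$, and any
$s_*\ge\sigma$,
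\begin{gather}
|IF(k)-F(k)|\lesssim\left(1+\sqrt T/b\right)(\log N)^{3/2}\,\Delta\,e^{b|k|}, \label{key}\\
\Delta=\exp\left(-\epsilon Ne^{-\pi(s_*+\rho)/2b_1}\right)+e^{-\sigma s_*/T}. \nonumber
\end{gather}
Here the implied factor depends only on $\epsilon$. It suffices to treat
$G(k)=e^{ikr-ik^2t/2}$, because $F$ is the mean of $G$ over $\pm r$. By continuity we may take $t>0$.

First we approximate a plane wave. The function $\tau(s)=\tanh(\pi s/4b_1)$ maps the strip
$|\im s|<b_1$ onto the unit disc, with $\tau(0)=0$. As a function of $\tau$, the wave $e^{iks}$ is
analytic and bounded by $e^{b_1|k|}$. Its $n$th Taylor coefficient $q_n(k)$ is a polynomial in $k$ of
degree at most $n$. The $N$th Taylor sum of a bounded analytic function is at most $O(\log N)$ times
its bound, by the usual estimate of the Lebesgue constants. Schwarz's lemma therefore gives
\begin{equation}
\Big|e^{iks}-\sum_{n<N}q_n(k)\tau(s)^n\Big|\lesssim e^{b_1|k|}\,|\tau(s)|^N\log N . \label{plane}
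\end{equation}
With $X+iY=\pi s/2b_1$, we have
\[
|\tau|^2=\frac{\cosh X-\cos Y}{\cosh X+\cos Y}\le\exp\left(-\frac{2\cos Y}{\cosh X}\right).
\]
If $|\im s|\le(1-2\epsilon)b$, then $\cos Y\ge\epsilon$, and so
\begin{equation}
|\tau(s)|^N\le\exp\left(-\epsilon Ne^{-\pi|\re s|/2b_1}\right). \label{tau}
\end{equation}

Next we superpose plane waves, using the gaussian integral
\begin{equation}
G(k)=(2\pi it)^{-1/2}\int_\Gamma e^{is^2/2t}e^{ik(r+s)}\,ds .
\end{equation}
The contour $\Gamma$ runs horizontally from $-\infty-i\sigma$ to $-\sigma(1+i)$, straight to
$\sigma(1+i)$, and horizontally to $+\infty+i\sigma$. On it,
$|e^{is^2/2t}|=e^{-\re s\,\im s/t}$ and $|\im(r+s)|\le(1-2\epsilon)b$. The measure
$(2\pi t)^{-1/2}|e^{is^2/2t}\,ds|$ has mass at most $1$ on the diagonal segment. For every
$s_*\ge\sigma$, its mass on $|\re s|>s_*$ is at most $(\sqrt T/\sigma)e^{-\sigma s_*/T}$.

We insert Eq.~(\ref{plane}) at the point $r+s$. For $|\re s|\le s_*$ we use Eq.~(\ref{tau}), and
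elsewhere we use $|\tau|\le1$. The result is a polynomial $Q$ of degree less than $N$ with
\begin{equation}
|G(k)-Q(k)|\le\eta\,e^{b_1|k|},\qquad\eta\lesssim\left(1+\sqrt T/b\right)\Delta\log N . \label{Q}
\end{equation}

Finally we pass from approximation to interpolation, using $G-IG=(G-Q)-I(G-Q)$. Let $\xi=2bk/\pi$,
and let $\omega_j$ be the weights of the $N$ point Gauss rule for $d\xi/\cosh\pi\xi$. Its nodes are
our interpolation points. The rule is exact up to degree $2N-1$. It does not overestimate any even
moment, since its error is a positive multiple of a $2N$th derivative of the integrand. Summing over
all $N$ nodes, we find
\begin{equation}
\int\frac{|I(G-Q)|^2}{\cosh\pi\xi}\,d\xi
\le2\eta^2\sum_j\omega_j\cosh(2b_1k_j)
\le2\eta^2\int\frac{\cosh[(1-\epsilon)\pi\xi]}{\cosh\pi\xi}\,d\xi
=\frac{2\eta^2}{\sin(\pi\epsilon/2)} . \label{et}
\end{equation}
Now apply Parseval's identity to Eq.~(\ref{gen}) on the circle $|z|=1-1/N$. There
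$|\re\arctan z|<\pi/4$, and the mean of $|1+z^2|^{-1}$ is $O(\log N)$. Hence
\[
\sum_{n<N}p_n(\xi)^2\lesssim e^{\pi|\xi|}\log N=e^{2b|k|}\log N .
\]
Expanding $I(G-Q)$ in the $p_n$ and using the Cauchy--Schwarz inequality with Eq.~(\ref{et}) gives
$|I(G-Q)|\lesssim\eta\,e^{b|k|}\sqrt{\log N}$. Together with Eq.~(\ref{Q}), this proves
Eq.~(\ref{key}).

\subsection{Convergence of trajectories and correlation functions}\label{conv}

Let $b<a$ and $\kappa<2b^2/\pi T$. Choose $\epsilon$ so small that
$\kappa<2(1-\epsilon)b_1\sigma/\pi T$. For large $N$, take
\[
\rho=R+\epsilon b,\qquad s_*=\frac{2b_1}{\pi}(1-\epsilon)\log N .
\]
The first term of $\Delta$ is then $\exp(-\text{const}\cdot N^\epsilon)$, and the second is
$N^{-2(1-\epsilon)b_1\sigma/\pi T}$. Cauchy's inequality on circles of radius $\epsilon b$ extends
Eq.~(\ref{key}) to $\partial_r(IF-F)$ for real $|r|\le R$. Since $(1+k^2)e^{(b-a)k}$ is bounded for
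$k\ge0$, Eq.~(\ref{reduce}) and the spectral theorem give
\begin{equation}
|u-\psi|+|u_x-\psi_x|\lesssim N^{-\kappa}\|\psi_0\|_a,\qquad|x-x_0|\le R,\quad0\le t\le T .
\label{field}
\end{equation}

A stronger decay in energy gives a faster rate. Suppose that $\|e^{\gamma H}\psi_0\|<\infty$ for
some $\gamma>0$. Take $\epsilon=\frac14$ and $\rho=R+b/4$, and set
\begin{equation}
\mu=\max(1,8T/\gamma),\qquad\nu=\tfrac14e^{-2\pi(\mu+1)/3},\qquad
b^2=\tfrac12\gamma\nu N,\qquad s_*=\mu b . \label{fast}
\end{equation}
Once $b\ge4R/3$, both terms of $\Delta$ are at most $e^{-\nu N}$. On the other hand,
$(1+k^2)e^{bk-\gamma k^2/2}\lesssim e^{b^2/\gamma}=e^{\nu N/2}$. Thus Eq.~(\ref{field}) holds with
$e^{-\nu N/3}\|e^{\gamma H}\psi_0\|$ on the right.

Consider now a regular trajectory. There is a compact tube about it, over $0\le t\le T$, in which
$|\psi|$ is bounded below and the exact velocity field is Lipschitz. Choose $R$ so that
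Eq.~(\ref{field}) covers the tube. For large $N$ the function $u$ has no node there, and its velocity
field differs from that of $\psi$ by $O(N^{-\kappa})$. By Gronwall's inequality the trajectory of
$u$ stays in the tube, within $O(N^{-\kappa})$ of the exact one. By Sec.~\ref{closure}, this is the
computed trajectory, and $e^{\Phi^{(0)}}$ is the value of $u$ on it. We have arrived at our main
result.

\begin{statement}
Let $V\ge0$ be smooth, let $\|\psi_0\|_a<\infty$, and fix $0<b<a$. Take any finite set of starting
points of regular trajectories, any $T>0$, and any $\kappa<2b^2/\pi T$. For all large $N$,
Eqs.~(\ref{hier}) and (\ref{close}) have solutions on $[0,T]$. The computed positions $x_l(t)$ and
values $e^{\Phi_l^{(0)}(t)}$ are in error by $O(N^{-\kappa})$, and
\begin{equation}
\max_{0\le t\le T}\left|\,\sum_{l=1}^Mw_l\,\psi_0^*(x_l(t))\,
e^{-C_l^{(0)}(t)+iS_l^{(0)}(t)}-c_M(t)\right|=O(N^{-\kappa}). \label{central}
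\end{equation}
If $\|e^{\gamma H}\psi_0\|<\infty$ and $b$ is chosen as in Eq.~(\ref{fast}), all these errors are
$O(e^{-\nu N/3})$.
\end{statement}

Randomly sampled starting points are regular with probability one. No restriction has been placed on
the strength of the anharmonicity, and $\psi$ may develop nodes away from the chosen trajectories.

The same rates hold for Eq.~(\ref{ab}) when $B\psi_0$ satisfies the same hypothesis as $\psi_0$. One
carries $N$ derivatives of $\chi$ along the path by
$d\chi^{(n)}/dt=-i(H\chi)^{(n)}+\dot x\chi^{(n+1)}$, with the same closure. Along any path, these
linear equations are solved by the function (\ref{u}) built from $B\psi_0$.

The constant in Eq.~(\ref{central}) depends on how closely the trajectories approach nodes. There is
also a bound which does not. Let $x_N(t)$ be a computed trajectory. The continuity equation for $u$
gives
\[
\int_{x_0}^{x_N(t)}|u(x,t)|^2dx=\int_0^t\im(u^*u_x)(x_0,t')\,dt' .
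\]
We replace $u$ by $\psi$ using Eq.~(\ref{field}), and then use the continuity equation for $\psi$.
For as long as $x_N$ exists and $|x_N-x_0|\le R$, this gives
\begin{equation}
\left|\int_{-\infty}^{x_N(t)}|\psi(x,t)|^2dx-\int_{-\infty}^{x_0}|\psi_0(x)|^2dx\right|
\lesssim N^{-\kappa}, \label{quantile}
\end{equation}
uniformly for $x_0$ in a bounded interval. Two computed trajectories which remain in a fixed bounded
region can therefore cross only if the initial probability between them is $O(N^{-\kappa})$.

\subsection{A limit on every closure}\label{lower}

By letting $b$ approach $a$, we attain every exponent below $\kappa_0=2a^2/\pi T$. To see that this
cannot be improved, note that any closure produces its output from $V$ and from the $N$ derivatives
of $\psi_0$ at $x_0$. It cannot distinguish two states which share these derivatives.

Take $V=0$ and $x_0=0$, so that $K=|p|$. With $s_0=(2a/\pi)\log N$, define the even function
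\begin{equation}
\delta(x)=N^{-\kappa_0}\tanh^N\!\left(\frac{\pi x}{4a}\right)e^{-ix^2/2T}
\left[e^{-(x-s_0)^2}+e^{-(x+s_0)^2}\right].
\end{equation}
Its derivatives of order less than $N$ vanish at the origin. In the strip $|\im x|\le a$, the
hyperbolic tangent has modulus at most one and $|e^{-ix^2/2T}|\le e^{a|\re x|/T}$. The $L^2$ norms of
$\delta$ on the two edges are therefore $O(N^{-\kappa_0}e^{as_0/T})=O(1)$. By Plancherel's theorem,
$\|\delta\|_a=O(1)$. Since $\|\delta\|=O(N^{-\kappa_0})$, the Sobolev $H^1$ norm of $\delta$ tends to
zero, and hence so does $\sup_t|(e^{-iHt}\delta)(0)|$.

At time $T$ the phase of the free propagator cancels that of $\delta$, leaving a nonnegative
integrand. For $x\ge s_0$,
\[
\tanh^N\!\left(\frac{\pi x}{4a}\right)\ge\left(\frac{N-1}{N+1}\right)^N\ge\frac19 .
\]
Consequently
\begin{equation}
\left|(e^{-iHT}\delta)(0)\right|\ge\frac{N^{-\kappa_0}}{9\sqrt{2T}} . \label{low}
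\end{equation}

Let $g$ be a fixed normalized gaussian centered at the origin, and choose $\vartheta$ so that
$\re\langle g|e^{i\vartheta}\delta\rangle=0$. The states $g\pm e^{i\vartheta}\delta$ then have the
same norm, which tends to one. After normalization they have the same $N$ derivatives at the origin,
and their norms (\ref{class}) are bounded in $N$. Both states are even, and for large $N$ neither
vanishes at the origin during $[0,T]$. In both cases the exact trajectory is therefore $x(t)=0$. By
Eq.~(\ref{low}), the two values of $\psi(0,T)$ differ by at least a constant times $N^{-\kappa_0}$,
and so do the two weights $W(T)$.

\begin{statement}
Fix $a$ and $T$. For every closure which starts from $N$ cumulants, and all large $N$, there is a
normalized state with $\|\psi_0\|_a$ bounded independently of $N$ for which the weight of a
free-particle trajectory at time $T$ is in error by at least a constant times $N^{-2a^2/\pi T}$. That
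trajectory stays a fixed distance from any node.
\end{statement}

The form of Eq.~(\ref{class}) is also sharp. For $\theta<1$ there are even, nonnegative Gevrey bump
functions $\varphi\ne0$, vanishing near the origin, such that $\delta=e^{-ix^2/2T}\varphi$ has
$\|e^{aK^\theta}\delta\|<\infty$. With a small fixed $\delta$ of this kind, the two states above share
\emph{all} their derivatives at the origin but have different weights. No closure can converge for
both.

\subsection{More than one dimension}\label{multi}

In $D$ dimensions we assume that $V\ge0$ extends to an entire function and that
$\|\psi_0\|_a<\infty$ for every $a$. Write $x=(z,y)$, where $z$ is one coordinate. Let $u_j$ solve
$(H-E_j)u_j=0$, with the same value and $z$ derivative as $\ell_j(H)\psi_0$ on the plane $z=z_0$. We
show below that $u_j$ exists and is entire.

Each trajectory carries polynomials $f_j$ and $g_j$ of degree $L\ge1$ in the transverse displacement
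$\zeta$. They represent the Taylor expansions of $e^{-iE_jt}u_j$ and of its $z$ derivative at $x(t)$,
and they evolve by
\begin{align}
\dot f_j&=-iE_jf_j+\dot y\cdot\nabla_\zeta f_j+\dot z\,g_j, \nonumber\\
\dot g_j&=-iE_jg_j+\dot y\cdot\nabla_\zeta g_j
+\dot z\left[-\nabla_\zeta^2+2V(z,y+\zeta)-2E_j\right]f_j , \label{md}
\end{align}
with terms of degree above $L$ discarded. The wave function and its gradient, and hence the
velocity, are read off from $\sum_jf_j$ and $\sum_jg_j$ at $\zeta=0$. This system is finite and
local, and its initial values need only finitely many derivatives at $x_0$. For $D=1$ it is the
closure of Sec.~\ref{closure} in linear variables.

We first need a bound at complex positions. Let $\|f\|_a<\infty$ for all $a$, and put
$\Theta(x,s)=[\cosh(sK)f](x)$. This function satisfies $(\nabla^2+\partial_s^2)\Theta=2V\Theta$. On
the cube of half-width $a/2$ about $(x_0,0)$, let $d$ be the distance to the boundary, and define
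\[
m_l=\max_{|\alpha|=l}\ \sup\ d^{\,l}\,|\partial^\alpha\Theta|/l! .
\]
Local elliptic regularity gives $m_0\lesssim\|f\|_a$. At the center of any cube of half-width $h$ in
$D+1$ variables, one has $|\partial_iU|\le\frac{D+1}h\sup|U|+\frac h2\sup|\Delta U|$, where $\Delta$
here is the Laplacian (Ref.~\cite{gt}, Sec.~3.4). Apply this to $U=\partial^\alpha\Theta$ with
$h=d/(l+2)$. Leibniz's rule gives
\[
m_{l+1}\le2e(D+1)\,m_l+\frac{e\,(a/2)^2}{(l+1)(l+2)}\sum_{j=0}^l
\frac{V_{l-j}\,(a/2)^{l-j}}{(l-j)!}\,m_j ,
\]
where $V_i$ is the largest modulus of a derivative of $V$ of order $i$ on the cube. Because $V$ is
entire, $\sum_iV_i(a/2)^i/i!$ converges. Hence $m_l\lesssim[2e(D+1)]^l\|f\|_a$, uniformly in $l$. So
$f$ is real analytic, and its Taylor series at $x_0$ converges for
$\sum_i|x_i-x_{0,i}|<a/[4e(D+1)]$. Since $a$ is arbitrary, $f$ is entire, and for each bounded
complex set $\Omega$ there is an $a$ such that
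\begin{equation}
\sup_\Omega|f|\lesssim\|f\|_a . \label{entire}
\end{equation}

We also use Persson's global Cauchy--Kovalevskaya theorem~\cite{persson}. For a linear equation with
constant principal part and entire lower order coefficients, entire Cauchy data on a
noncharacteristic plane give a unique entire solution. This supplies the $u_j$. By the open mapping
theorem, the solution on a given polydisc is bounded by a constant times the supremum of its data on
some polydisc of radius $R'$.

Apply this bound to the function $Z$ of Eq.~(\ref{Z}). By Eq.~(\ref{entire}) it is entire in $(x,r)$,
and it satisfies $Z_{zz}=Z_{rr}-\nabla_y^2Z+2VZ$. Its data on $z=z_0$ are those of
$(IF-F)(K)\psi_0$. Given $\kappa$, take $\epsilon=\frac14$ and choose $b\ge4R'$ with
$9b^2/32\pi T>\kappa$. Equation~(\ref{key}), with $s_*$ as in Sec.~\ref{conv}, and
Eq.~(\ref{entire}) bound these data by a constant times $N^{-\kappa}\|\psi_0\|_{a+b}$ for some $a$.
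Thus $u-\psi$ and its gradient are $O(N^{-\kappa})$ in a tube about any given regular trajectory.

It remains to control the truncation at degree $L$. Fix $N$, and consider any path in the tube with
speed at most $v$. The exact Taylor polynomials satisfy Eq.~(\ref{md}) apart from terms formed from
their coefficients of degrees $L+1$ and $L+2$. Let $e_\alpha$ and $e'_\alpha$ be the errors in the
coefficients of $f_j$ and $g_j$, and put
\[
\mathcal N(\varrho,t)=(1+\partial_\varrho)\sum_\alpha|e_\alpha|\varrho^{|\alpha|}
+\sum_\alpha|e'_\alpha|\varrho^{|\alpha|}.
\]
In a sum of this kind, $\dot y\cdot\nabla_\zeta$ is majorized by $v\,\partial_\varrho$ and
$\nabla_\zeta^2$ by $\partial_\varrho^2$. Multiplication by $V$ is bounded. Since $u_j$ is entire,
the omitted coefficients contribute $O(2^{-L})$. For $1\le\varrho\le1+2vT$ we therefore have
\[
\partial_t\mathcal N\le2v\,\partial_\varrho\mathcal N+\Lambda_N\left(\mathcal N+2^{-L}\right),
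\qquad\mathcal N(\varrho,0)=0,
\]
where $\Lambda_N$ does not depend on $L$ or on the path. Integrating along $\varrho=1+2v(T-t)$ shows
that $\mathcal N\le2^{-L}e^{\Lambda_NT}$. This is $O(N^{-\kappa-1})$ once $L$ exceeds some $L_N$.

Take $v$ larger than the exact speed everywhere in the tube. While the computed path lies in the
tube and has speed at most $v$, its wave function and gradient are in error by $O(N^{-\kappa})$. For
large $N$, this keeps its speed strictly below $v$ and, by Gronwall's inequality, keeps it inside the
tube. The estimates therefore persist up to time $T$.

\begin{statement}
Under the hypotheses of this subsection, fix $T$, $\kappa$ and a finite set of regular trajectories.
There are a length $b$ and degrees $L_N$ such that, for $L\ge L_N$, Eq.~(\ref{md}) gives the
trajectories and the correlation function $c_M(t)$ with error $O(N^{-\kappa})$ on $[0,T]$.
\end{statement}

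\section{Sample Calculations}\label{samples}

We now evaluate the convergence rates for the three wells of Ref.~\cite{bittner}, shifted to be
nonnegative:
\begin{equation}
V_{HO}=x^2/2,\qquad V_{QO}=x^2/2+\lambda x^4,\qquad V_G=1-e^{-x^2/2},
\end{equation}
with $\lambda=0.01$. The initial state is $\psi_0\propto\exp[-\beta(x-x_c)^2]$.

\subsection{Harmonic Oscillator}

Regard $\psi_0$ as the ground state of an auxiliary oscillator centered at $x_c$. On states with
fewer than $q$ quanta of that oscillator, the ladder operator formulas give
\begin{equation}
\|xf\|\le\left(|x_c|+\sqrt{q/\beta}\right)\|f\|,\qquad\|pf\|\le2\sqrt{\beta q}\,\|f\| .
\label{ladder}
\end{equation}
The harmonic Hamiltonian adds at most two quanta, so $\|H^n\psi_0\|\le(\text{const})^n\,n!$. Hence
$\|e^{\gamma H}\psi_0\|<\infty$ for small $\gamma$, and the closure converges exponentially. For a
single gaussian, ordinary truncation is already exact and is the better choice. The present bound,
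however, also covers any finite superposition of such gaussians, including the interference between
them.

\subsection{Quartic Perturbed Harmonic}

Here $H$ adds at most four quanta. Using Eq.~(\ref{ladder}) with $q=4j$ for the $j$th factor of $H$,
we find
\begin{equation}
\|H^n\psi_0\|\le\prod_{j=1}^n\frac{16\lambda j^2}{\beta^2}\left[1+O(j^{-1/2})\right]
=\left(\frac{16\lambda}{\beta^2}\right)^n(n!)^2\,e^{O(\sqrt n)} .
\end{equation}
Since $e^{ak}\le2\cosh ak$,
\[
\|\psi_0\|_a\le2\sum_n\frac{(2a^2)^n}{(2n)!}\,\|H^n\psi_0\| ,
\]
and this series converges for $a^2<\beta^2/8\lambda$. Equation~(\ref{central}) therefore holds, with
a suitable $b$, for every
\begin{equation}
\kappa<\frac{\beta^2}{4\pi\lambda T}=\frac{25\beta^2}{\pi T}.
\end{equation}
We do not claim that this value of $a$ is the largest possible. The argument uses only the leading
coefficient of the potential and does not require it to be small, so it also covers quartic double
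wells.

\subsection{Inverted Gaussian Potential}

Consider more generally, in any dimension, a potential $V(x)=\int e^{iq\cdot x}\,\hat V(dq)$ with
\[
v_a=\int e^{a|q|}\,|\hat V|(dq)<\infty .
\]
For $0\le r\le a$, multiplication by $V$ has norm at most $v_a$ with respect to $\|e^{r|p|}f\|$. Solve
$w''=K^2w$, with $w(0)=\psi_0$ and $w'(0)=0$, by iterating
\[
w(s)=\cosh(s|p|)\psi_0+\int_0^s\frac{\sinh[(s-s')|p|]}{|p|}\,2Vw(s')\,ds' .
\]
The quantity $Y(s)=\|e^{(a-s)|p|}w(s)\|$ obeys
\[
Y(s)\le\|e^{a|p|}\psi_0\|+2v_a\int_0^s(s-s')Y(s')\,ds' ,
\]
and the same estimate shows that the iteration converges for $0\le s\le a$. On each bounded spectral
subspace of $K$, the solution coincides with $\cosh(sK)\psi_0$. Therefore
\begin{equation}
\|\psi_0\|_a\le2\cosh\left(a\sqrt{2v_a}\right)\|e^{a|p|}\psi_0\| .
\end{equation}

For $V_G$ and a gaussian state, the right side is finite for every $a$. Every exponent $\kappa$ is
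then attainable, although part of the packet escapes from the well. The same is true for any finite
sum of gaussian wells and gaussian pair interactions in $D$ dimensions, so that Sec.~\ref{multi}
applies to these systems. For the Eckart barrier $\operatorname{sech}^2x$, any $a<\pi/2$ is allowed.

\section{Discussion}

The loss of coherence reported in Ref.~\cite{bittner} is not an unavoidable consequence of using
independent trajectories. With the closure (\ref{close}), the same hierarchy and the same IVR
reproduce the exact correlation function on any finite interval, as first $N$ and then $M$ is
increased. Its Fourier transform over that interval converges with it, so any finite spectral
resolution can be reached. No physical decoherence is needed to mask the error.

\emph{Which wave guides a computed trajectory?} Reference~\cite{bittner} suggested that each
approximate trajectory belongs to its own constrained wave function. For our one-dimensional closure
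this is literally true. The guiding wave is the exact solution $u$ of Eq.~(\ref{u}), built from $N/2$
stationary waves and matched to $\psi_0$ at the starting point. Different starting points give
different waves, which is why crossings remain possible. All of these waves converge locally to the
same $\psi$, which is why the crossings obey Eq.~(\ref{quantile}).

Independence does have a cost. The optimal exponent falls as $1/T$, so long times require high
orders in the worst case. Our lower bound concerns the output of a single trajectory and does not
restrict methods which pool information between trajectories. We have not tested the closure
numerically or analyzed rounding errors, which may be important at high order. In several dimensions
we have no explicit bound on $L_N$, and we make no claim that the cost avoids exponential growth with
$D$.

\begin{thebibliography}{99}
\bibitem{bohm} D. Bohm, Phys. Rev. \textbf{85}, 166 (1952).
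\bibitem{lw} C. L. Lopreore and R. E. Wyatt, Phys. Rev. Lett. \textbf{82}, 5190 (1999).
\bibitem{gr} S. Garashchuk and V. A. Rassolov, J. Chem. Phys. \textbf{120}, 1181 (2004).
\bibitem{wang} L. Wang, \emph{Quantum dynamics via score matching on Bohmian trajectories},
arXiv:2604.25137.
\bibitem{thw} C. J. Trahan, K. Hughes, and R. E. Wyatt, J. Chem. Phys. \textbf{118}, 9911 (2003).
\bibitem{bittner} E. R. Bittner, \emph{Quantum initial value representations using approximate
Bohmian trajectories}, arXiv:quant-ph/0304012.
\bibitem{lm} J. Liu and N. Makri, J. Phys. Chem. A \textbf{108}, 5408 (2004).
\bibitem{bomca} Y. Goldfarb, I. Degani, and D. J. Tannor, J. Chem. Phys. \textbf{125}, 231103 (2006).
\bibitem{gst} Y. Goldfarb, J. Schiff, and D. J. Tannor, \emph{Unified derivation of Bohmian methods
and the incorporation of interference effects}, arXiv:0706.3508.
\bibitem{sgt} J. Schiff, Y. Goldfarb, and D. J. Tannor, \emph{Path integral derivations of novel
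complex trajectory methods}, arXiv:0807.4659.
\bibitem{hj} G. A. Hagedorn and A. Joye, Ann. Henri Poincar\'e \textbf{1}, 837 (2000).
\bibitem{lrt} H. Liu, O. Runborg, and N. M. Tanushev, Math. Comp. \textbf{82}, 919 (2013).
\bibitem{tk} H. Tal-Ezer and R. Kosloff, J. Chem. Phys. \textbf{81}, 3967 (1984).
\bibitem{higdon} R. L. Higdon, Math. Comp. \textbf{47}, 437 (1986).
\bibitem{nussbaum} A. E. Nussbaum, Ark. Mat. \textbf{6}, 179 (1965).
\bibitem{mm} D. Masson and W. K. McClary, J. Funct. Anal. \textbf{10}, 19 (1972).
\bibitem{marchenko} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}
(Birkh\"auser, Basel, 1986).
\bibitem{et} P. Erd\H{o}s and P. Tur\'an, Ann. Math. \textbf{38}, 142 (1937).
\bibitem{bk} P. Bizeul and B. Klartag, \emph{Polynomial approximation in $L^2$ of the double
exponential via complex analysis}, arXiv:2502.07448.
\bibitem{berndl} K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi, and N. Zangh\`{\i},
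Commun. Math. Phys. \textbf{173}, 647 (1995).
\bibitem{tt} S. Teufel and R. Tumulka, Commun. Math. Phys. \textbf{258}, 349 (2005).
\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society,
Providence, 1975), Appendix.
\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second
Order}, 2nd ed. (Springer, Berlin, 1983).
\bibitem{persson} J. Persson, Ark. Mat. \textbf{9}, 171 (1971).
\end{thebibliography}

\end{document}
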